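\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{algorithmic}
\usepackage{algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A Sudakov--Fernique Inequality for Probabilities With Application to Ranking Correlated Institutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

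\begin{abstract}
League tables report a standard error for each institution, but rarely the correlations between institutions. Multiple comparisons and confidence intervals (CIs) for ranks are then calibrated as if the estimates were independent. We prove that independence is least favorable. If the increments of a centered Gaussian vector have no larger variances than those of a vector with independent coordinates, then every symmetric system of bounds on its pairwise differences holds with at least the same probability. This upgrades the Sudakov--Fernique comparison from expectations to probabilities, and we show that no other nondegenerate reference model has this property. The result is part of an inequality for all convex, submodular and translation invariant potentials, which also covers one-sided bounds. Consequently, the Tukey--Kramer intervals and the CIs for ranks based on Tukey's honest significant difference test (HSD) are valid under arbitrary unknown nonnegative correlations, for all variances, all levels and any number of institutions. We also give a sequential improvement with the same guarantee.\\
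\textbf{Keywords:} Gaussian comparison inequalities, Tukey's HSD, the sequential rejection principle, submodularity, unknown correlation.
\end{abstract}

\section{Introduction}
A ranking of hospitals or schools is of little use without a statement of its uncertainty. \citet{AGZ} showed that Tukey's HSD \citep{Tukey} gives simultaneous CIs for the ranks, and shortened these CIs by a sequential algorithm. Both methods assume independent performance indicators. In practice, indicators are adjusted with a common case-mix model, are calculated on common test items, or share regional effects, and the resulting correlations are seldom published. Positive correlation lowers the variance of every difference, so one expects it to be harmless. The joint coverage, however, depends on the correlations among the differences, and these can move in either direction. This paper proves that the expectation is correct for Tukey's HSD, and shows how to adjust the sequential algorithm.\\

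To our knowledge, no such result was available for a general number of means. \citet{Hayter84} proved that the Tukey--Kramer intervals are conservative for independent estimates with unequal variances. \citet{Brown} treated three correlated estimates. \citet{Hayter89} allowed any number of correlated estimates, provided that the variances of the differences are \emph{exactly} of the form $\sigma_i^2+\sigma_j^2$. In the literature on ranks, \citet{Mogstad} allow dependence but need an estimate of the covariance matrix, while \citet{Klein} compare separate intervals for the means, which ignores the cancellation of errors in a difference.\\
The natural tools are the Gaussian comparison inequalities. Those of \citet{Slepian} and \citet{Anderson} compare probabilities, but their assumptions fail here. The inequality of \citet{Sudakov} and \citet{Fernique} has exactly the right assumption, but it compares expectations.\\

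Our main result is that the Sudakov--Fernique assumption does order probabilities when the dominating vector $Z$ has independent coordinates. If $X$ and $Z$ are centered Gaussian vectors and $\Var(X_i-X_j)\leq\Var(Z_i-Z_j)$ for all $i,j$, then for any thresholds $b_{ij}$
\begin{equation}
\P\left(|X_i-X_j|\leq b_{ij},\ \forall i<j\right)\geq\P\left(|Z_i-Z_j|\leq b_{ij},\ \forall i<j\right).
\label{eqn:Intro}
\end{equation}
We prove a functional inequality which contains (\ref{eqn:Intro}) and requires no symmetry, so that it applies to the one-sided regions of stepwise procedures as well. We also prove that (\ref{eqn:Intro}) characterizes the independent model.\\

The proof rotates two independent copies of a Gaussian vector by $45$ degrees. This device was used by \citet{Lieb}. It was developed for even log-concave functions by \citet{NT24}, from whose work \citet{Milman} derived the Gaussian correlation inequality of \citet{Royen}. \citet{NT25} replaced evenness by a centering condition, \citet{Mulgund} obtained that condition by exponential tilting, and \citet{MNT} proved related inequalities with several covariance matrices. We owe the rotation and the tilting to these works. Their inequalities involve products of integrals of separate functions, whereas neither side of (\ref{eqn:Intro}) factorizes. What we add is a comparison principle for a single function whose Hessian is confined to a convex set, and the observation that it applies to graph Laplacians.\\

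Section \ref{sec:context} fixes the model and the notation. Section \ref{sec:classical} explains why the classical inequalities are not sufficient. The main theorem is stated in Section \ref{sec:main}, and the principle behind it in Section \ref{sec:principle}. Sections \ref{sec:Tukey} and \ref{sec:seq} apply it to Tukey's HSD and to its sequential variant. Section \ref{sec:examples} gives examples, and Section \ref{sec:discussion} says what is left open. All proofs are in the Appendix.

\section{Context and Objective}\label{sec:context}
Let $\mu_1,\cdots,\mu_n$, $n\geq2$, be the true performances, also called centers. We observe $y=\mu+X$, where $X\sim\mathcal{N}(0,\Sigma)$ and $\Sigma$ is unknown and possibly singular. We are given positive numbers $\sigma_1,\cdots,\sigma_n$. Write $s_{ij}=(\sigma_i^2+\sigma_j^2)^{1/2}$, and let $Z\sim\mathcal{N}(0,S)$ with $S=\diag(\sigma_1^2,\cdots,\sigma_n^2)$.
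\begin{definition}[dominated errors]
The vector $X$ is dominated if
\begin{equation}
\Var(X_i-X_j)\leq\sigma_i^2+\sigma_j^2\quad\text{for all }i\neq j.
\label{eqn:Dominated}
\end{equation}
\end{definition}
For instance, $X$ is dominated if $\Var(X_i)\leq\sigma_i^2$ and all correlations are nonnegative.\\

As in \citet{AGZ}, tied centers share a set of ranks. The set-rank of $\mu_i$ is $[l_i,u_i]$, with $l_i=1+\#\{j:\mu_j<\mu_i\}$ and $u_i=n-\#\{j:\mu_j>\mu_i\}$. Let $\mathcal{H}$ be the set of ordered pairs $(i,j)$ with $i\neq j$, where $(i,j)$ stands for the hypothesis $\mu_i\leq\mu_j$. A set $\mathcal{R}\subseteq\mathcal{H}$ of rejected hypotheses gives the bounds
\begin{equation}
L_i=1+\#\{j:(i,j)\in\mathcal{R}\},\qquad U_i=n-\#\{j:(j,i)\in\mathcal{R}\}.
\label{eqn:RankCIs}
\end{equation}
If no true hypothesis is rejected, then $[l_i,u_i]\subseteq[L_i,U_i]$ for all $i$. The probability of these $n$ inclusions is the joint coverage. Our objective is a joint coverage of at least $1-\alpha$ for every $\mu$ and every dominated $X$, using critical values calculated from $Z$ alone.
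\begin{definition}[pairwise regions]
A pairwise region is a set
\[K=\{x\in\R^n:\ x_i-x_j\leq b_{ij},\ \forall (i,j)\in\mathcal{H}\},\qquad b_{ij}\in(-\infty,\infty].\]
It is symmetric if $K=-K$. Its tilted probability is
\[\widetilde{P}(K)=\inf_{\theta\in\R^n}\E\left[e^{\theta^\top Z}\,\one_{\{Z\in K\}}\right].\]
\end{definition}

\section{Correlated Indicators and the Classical Inequalities}\label{sec:classical}
Slepian's inequality, applied to the differences, requires that no covariance between two differences decreases. A symmetric region involves each difference together with its negative, so this leaves no room for any change in the covariances. Anderson's inequality requires $\Var(c^\top X)\leq\Var(c^\top Z)$ for every contrast $c$. This can fail by a factor of order $n$. Indeed, take unit variances and two independent groups of $n/2$ identical coordinates. The contrast with coefficients $\pm1$ between the groups has variance $n^2/2$ instead of $n$.\\

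The Sudakov--Fernique inequality shows that (\ref{eqn:Dominated}) orders the expected ranges of $X$ and $Z$, which says little about a given quantile. The inequality of \citet{Sidak}, applied to the $n(n-1)/2$ differences, is always available but disregards their dependence. For equal variances and fixed $\alpha$, the usual expansion of a Gaussian maximum shows that Tukey's critical value $q$ for standardized differences satisfies $q^2=4\log n-2\log\log n+O(1)$. Hence $n^2\{1-\Phi(q)\}$ is of order $\sqrt{\log n}$, where $\Phi$ is the standard normal distribution function. The coverage which \v{S}id\'ak's inequality guarantees for Tukey's HSD thus tends to zero.

\section{A Sudakov--Fernique Inequality for Probabilities}\label{sec:main}
Write $x\vee x'$ and $x\wedge x'$ for the coordinatewise maximum and minimum, and $\one=(1,\cdots,1)^\top$. A function $V$ on $\R^n$ is submodular if $V(x\vee x')+V(x\wedge x')\leq V(x)+V(x')$ for all $x,x'$. It is translation invariant if $V(x+t\one)=V(x)$ for all $x$ and $t$. Convex functions with these two properties are L-convex in the terminology of \citet{Murota}. Examples are sums of convex functions of the differences $x_i-x_j$, and sums of ranges of subsets of the coordinates.
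\begin{theorem}\label{theo:Main}
Let $X$ be dominated. If $V:\R^n\to[0,\infty]$ is lower semicontinuous, convex, submodular and translation invariant, then
\begin{equation}
\E\,e^{-V(X)}\geq\inf_{\theta\in\R^n}\E\,e^{-V(Z)+\theta^\top Z}.
\label{eqn:Main}
\end{equation}
In particular, $\E\,e^{-V(X)}\geq\E\,e^{-V(Z)}$ if $V$ is also even.
\end{theorem}
The proof is in Appendix \ref{App:Main}. To state the consequence for probabilities, define
\begin{equation}
\psi(p)=\inf_{t\geq0}e^{t^2/2}\,\Phi\left(\Phi^{-1}(p)-t\right),\qquad 0<p<1.
\label{eqn:Psi}
\end{equation}
\begin{corollary}\label{cor:Regions}
Let $X$ be dominated and let $K$ be a pairwise region. Then $\P(X\in K)\geq\widetilde{P}(K)$. Moreover,
\begin{enumerate}[(i)]
\item if $\E[Z\one_{\{Z\in K\}}]=0$, in particular if $K$ is symmetric, then $\widetilde{P}(K)=\P(Z\in K)$;
\item if $\P(Z\in K)=p\in(0,1)$, then $\widetilde{P}(K)\geq\psi(p)$.
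\end{enumerate}
\end{corollary}
The proof is in Appendix \ref{App:Regions}. Part (i) gives (\ref{eqn:Intro}), and shows that the range of $X$ is stochastically smaller than the range of $Z$. The bound in (ii) depends neither on $n$ nor on the variances, and it is close to $p$ at the usual levels: $\psi(0.95)\approx0.943$ and $\psi(0.99)\approx0.9896$.\\

Some loss is unavoidable for asymmetric regions. Take $n=4$, unit variances, $b>0$ and $K=\{x_1-x_2\leq b,\ x_3-x_4\leq b\}$. The vector $X=(Z_1,Z_2,Z_2,Z_1)$ has nonnegative correlations. With $a=\P(Z_1-Z_2>b)$, we get $\P(X\in K)=1-2a<(1-a)^2=\P(Z\in K)$. The independence of the reference vector cannot be relaxed either.
\begin{proposition}\label{prop:Converse}
Let $Y$ be a centered Gaussian vector such that $(Y_i-Y_n)_{i<n}$ is nonsingular. Suppose that $\P(X\in K)\geq\P(Y\in K)$ for every symmetric pairwise region $K$ and every centered Gaussian $X$ with $\Var(X_i-X_j)\leq\Var(Y_i-Y_j)$ for all $i,j$. Then there are $v_1,\cdots,v_n\geq0$ such that $\Var(Y_i-Y_j)=v_i+v_j$ for all $i\neq j$. That is, the differences of $Y$ are jointly distributed as the differences of independent variables.
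\end{proposition}
The proof is in Appendix \ref{App:Converse}.

\section{The Comparison Principle}\label{sec:principle}
Theorem \ref{theo:Main} follows from a general principle which turns the comparison of two Gaussian expectations into a question about matrices. We start with even functions, for which it suffices to check quadratic forms.
\begin{lemma}\label{lem:Even}
Let $\mathcal{C}$ be a convex set of positive semidefinite $d\times d$ matrices. Let $\xi\sim\mathcal{N}(0,\Gamma)$ and $\zeta\sim\mathcal{N}(0,\Gamma_0)$ in $\R^d$, and assume that
\[\det(I+\Gamma Q)\leq\det(I+\Gamma_0Q)\quad\text{for all }Q\in\mathcal{C}.\]
If $V\in C^2(\R^d)$ is even, and its Hessian $\nabla^2V$ is bounded, Lipschitz and takes its values in $\mathcal{C}$, then $\E\,e^{-V(\xi)}\geq\E\,e^{-V(\zeta)}$.
\end{lemma}
The proof is in Appendix \ref{App:Even}. When $V$ is not even, the sum $V(x)+V(x')$ is still an even function of $x-x'$ for fixed $x+x'$. We can therefore change the law of the difference of two copies. By doubling the number of copies repeatedly, we change the law of everything except their average. The constraint which remains on the average produces the infimum over $\theta$.
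\begin{theorem}\label{theo:Principle}
Let $\mathcal{C}$ be a convex set of positive semidefinite $n\times n$ matrices. Let $X\sim\mathcal{N}(0,\Sigma)$ and $Z\sim\mathcal{N}(0,S)$, where $S$ may be any positive definite matrix. Assume that
\begin{equation}
\tr\left\{(I+QS)^{-1}Q\,(\Sigma-S)\right\}\leq0\quad\text{for all }Q\in\mathcal{C}.
\label{eqn:Trace}
\end{equation}
Then (\ref{eqn:Main}) holds for every $V\geq0$ in $C^3(\R^n)$ whose derivatives of orders one to three are bounded and whose Hessian takes its values in $\mathcal{C}$.
\end{theorem}
The proof is in Appendix \ref{App:Principle}. If $\mathcal{C}$ consists of block diagonal matrices and $S$ is the block diagonal part of $\Sigma$, the trace vanishes, and we recover the known inequalities of \citet{Royen} and \citet{NT25} for smooth functions. Our application needs another choice. Call a symmetric matrix a Laplacian if its off-diagonal entries are nonpositive and its rows sum to zero. Equivalently, it equals $\sum_{i<j}w_{ij}(e_i-e_j)(e_i-e_j)^\top$ with $w_{ij}\geq0$, where $e_1,\cdots,e_n$ is the standard basis. Laplacians form a convex cone of positive semidefinite matrices.
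\begin{lemma}\label{lem:Laplacian}
If $S=\diag(\sigma_1^2,\cdots,\sigma_n^2)$ and $X$ is dominated, then condition (\ref{eqn:Trace}) holds for the cone of Laplacians.
\end{lemma}
The proof is in Appendix \ref{App:Laplacian}. It is the only step which uses the independence of the coordinates of $Z$.

\section{Tukey's HSD Under Unknown Correlation}\label{sec:Tukey}
\paragraph{The method.} Let $q_{1-\alpha}$ be the quantile of order $1-\alpha$ of $\max_{i<j}|Z_i-Z_j|/s_{ij}$. Reject $(i,j)$ when $y_i-y_j>q_{1-\alpha}s_{ij}$, and calculate the bounds (\ref{eqn:RankCIs}). This is the first method of \citet{AGZ}, without any change.
\begin{proposition}\label{prop:Tukey}
The minimum of the joint coverage of these CIs for the ranks, over all $\mu$ and all dominated $X$, is exactly $1-\alpha$.
\end{proposition}
The same holds for the classical intervals for the differences, with an estimated scale and the tabulated critical value.
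\begin{proposition}\label{prop:Kramer}
Let $y=\mu+\tau X$, where $X$ is dominated and $\tau>0$ is unknown. Let $\hat\tau>0$ be independent of $y$ with $\nu\hat\tau^2/\tau^2\sim\chi^2_\nu$. Let $q_{n,\nu}$ be the quantile of order $1-\alpha$ of the Studentized range for $n$ means and $\nu$ degrees of freedom. Then
\[\P\left(\mu_i-\mu_j\in\left[y_i-y_j\pm q_{n,\nu}\,\hat\tau\,s_{ij}/\sqrt2\right],\ \forall i<j\right)\geq1-\alpha.\]
\end{proposition}
Both proofs are in Appendix \ref{App:Tukey}. Proposition \ref{prop:Kramer} replaces the equalities assumed by \citet{Hayter89} with inequalities. For $n\geq4$, those equalities hold only on a lower dimensional set of covariance matrices, whereas every covariance matrix satisfies (\ref{eqn:Dominated}) for suitable $\sigma_i$.

\section{A Sequential-Rejective Variant for Correlated Indicators}\label{sec:seq}
For a nonempty set $\mathcal{A}\subseteq\mathcal{H}$ of unrejected hypotheses, let
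\[K_{\mathcal{A}}(q)=\{x\in\R^n:\ x_i-x_j\leq q\,s_{ij},\ \forall(i,j)\in\mathcal{A}\}.\]
The second method of \citet{AGZ} tests the pairs of $\mathcal{A}$ again, using the value $q(\mathcal{A})$ which solves $\P(Z\in K_{\mathcal{A}}(q))=1-\alpha$. After the first rejection these regions are no longer symmetric. We therefore use the tilted probability instead, and define
\begin{equation}
\tilde q(\mathcal{A})=\inf\left\{q\geq0:\ \widetilde{P}(K_{\mathcal{A}}(q))\geq1-\alpha\right\}.
\label{eqn:CritVal}
\end{equation}
Calculating $\widetilde{P}$ amounts to minimizing a smooth convex function of $\theta$, and involves only the independent model.
\begin{algorithm}[ht]
\caption{Sequential rejection under unknown correlation}\label{algo:Seq}
\begin{algorithmic}
\REQUIRE The indicators $y_1,\cdots,y_n$, the numbers $\sigma_1,\cdots,\sigma_n$ and the level $\alpha$.
\STATE Set $\mathcal{A}=\mathcal{H}$.
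\REPEAT
\STATE Set $q=\tilde q(\mathcal{A})$.
\STATE Remove from $\mathcal{A}$ every pair $(i,j)$ with $y_i-y_j>q\,s_{ij}$.
\UNTIL{no pair is removed}
\STATE Return the bounds (\ref{eqn:RankCIs}) with $\mathcal{R}=\mathcal{H}\setminus\mathcal{A}$.
\end{algorithmic}
\end{algorithm}
\begin{proposition}\label{prop:Seq}
For every $\mu$ and every dominated $X$, the following statements hold.
\begin{enumerate}[(i)]
\item The CIs of Algorithm \ref{algo:Seq} have joint coverage at least $1-\alpha$. They are always contained in the CIs of Section \ref{sec:Tukey}.
\item The original algorithm, which uses $q(\mathcal{A})$ in place of $\tilde q(\mathcal{A})$, has joint coverage at least $\psi(1-\alpha)$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{App:Seq}. By (ii), existing software can also be used as it stands. Since $\psi(0.956)\approx0.9505$, running it at $\alpha=0.044$ gives $95\%$ CIs for the ranks for every $n$.

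\section{Examples}\label{sec:examples}
\subsection{Correlations bounded from below}
Suppose that $\Var(X_i)=v_i>0$ and that all correlations are at least $-\rho$, with $\rho\geq0$. Then
\[\Var(X_i-X_j)\leq v_i+v_j+2\rho\sqrt{v_iv_j}\leq(1+\rho)(v_i+v_j).\]
All our results apply after multiplying the standard errors by $\sqrt{1+\rho}$. For equal variances and $\rho\leq1/(n-1)$, no smaller factor is valid for Tukey's HSD, because the model with common correlation $-\rho$ gives equality in (\ref{eqn:Dominated}).

\subsection{Correction for case-mix}
In an analysis of covariance, the indicator of hospital $i$ is $y_i=\bar y_i-(\bar x_i-x_0)^\top\hat\beta$. Here $\bar x_i$ is its average covariate vector and $x_0$ is a reference value. The raw means $\bar y_i$ are independent with variances $v_i$, and the within-hospital slope $\hat\beta$ is independent of them with covariance matrix $B$. The indicators can have correlations of both signs, and
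\[\Var(y_i-y_j)=v_i+v_j+(\bar x_i-\bar x_j)^\top B(\bar x_i-\bar x_j).\]
Condition (\ref{eqn:Dominated}) holds with $\sigma_i^2=v_i+2(\bar x_i-x_0)^\top B(\bar x_i-x_0)$. Publishing this single number for each hospital allows any reader to calculate valid CIs for the ranks.

\subsection{Selecting the best center}
Suppose that the variances are equal and that $\mu_n$ exceeds all other centers by at least $\delta>0$. \citet{Bechhofer} chooses the sample size so that $\P(Z_j-Z_n\leq\delta,\ \forall j<n)=p$. This is the probability of a pairwise region. By Corollary \ref{cor:Regions}, the same design selects the best center with probability at least $\psi(p)$ under arbitrary nonnegative correlations.

\section{Discussion}\label{sec:discussion}
Among all Gaussian models in which the variances of the differences are at most $\sigma_i^2+\sigma_j^2$, the independent model is least favorable for every symmetric pairwise region. It is nearly so for every asymmetric region of high probability. A procedure of Tukey's type can therefore be calibrated under independence and used without knowing the correlations, as long as they are nonnegative.

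Two related questions are not settled here. The generalized Tukey conjecture \citep[see][]{HochbergBook} asks whether Proposition \ref{prop:Kramer} remains true when $s_{ij}$ is replaced with the actual standard deviation of $X_i-X_j$. Our argument keeps the thresholds fixed while the covariance changes, so it proves the conjectured coverage only for upper bounds of the form (\ref{eqn:Dominated}). The second question concerns the step-down range tests of \citet{Welsch}. They make no type I error on a symmetric pairwise event, so our inequality extends their familywise error control to dominated errors. It does not give the control of type III errors that would be needed to derive CIs for ranks from them.

\appendix
\section{Proofs}
Throughout, $|\cdot|$ is the Euclidean norm, and matrices carry the operator norm. For a function $V$, we write
\begin{equation}
W(u,v)=V\left(\frac{u+v}{\sqrt2}\right)+V\left(\frac{u-v}{\sqrt2}\right).
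\label{eqn:W}
\end{equation}
For fixed $u$, this is an even function of $v$, whether or not $V$ is even. Its Hessian is
\begin{equation}
\nabla^2_vW(u,v)=\frac12\nabla^2V\left(\frac{u+v}{\sqrt2}\right)+\frac12\nabla^2V\left(\frac{u-v}{\sqrt2}\right).
\label{eqn:HessW}
\end{equation}
If $\xi,\xi'$ are independent copies of a centered Gaussian vector, then so are $(\xi+\xi')/\sqrt2$ and $(\xi-\xi')/\sqrt2$. Hence
\begin{equation}
\left(\E\,e^{-V(\xi)}\right)^2=\E\,e^{-W(\xi,\xi')}.
\label{eqn:Rotation}
\end{equation}

\subsection{Proof of Lemma \ref{lem:Even}}\label{App:Even}
Let $M$ be a bound for the Hessian of the given function. For $\kappa>0$, let $\mathcal{V}(\kappa)$ be the set of even $C^2$ functions whose Hessian takes its values in $\mathcal{C}$, is bounded by $M$ and is $\kappa$-Lipschitz. This set contains a quadratic form, so it is not empty. Define
\[r(\kappa)=\inf_{V\in\mathcal{V}(\kappa)}\frac{\E\,e^{-V(\xi)}}{\E\,e^{-V(\zeta)}}\in[0,\infty).\]
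The expectations are finite because an even convex function is minimal at $0$. We have to show that $r(\kappa)\geq1$ for every $\kappa$.

Let $V\in\mathcal{V}(\kappa)$. By (\ref{eqn:HessW}) and the convexity of $\mathcal{C}$, we have $W(u,\cdot)\in\mathcal{V}(\kappa/\sqrt2)$ for every $u$. Since $V$ is even, $W(u,v)=W(v,u)$, so that $W(\cdot,v)\in\mathcal{V}(\kappa/\sqrt2)$ for every $v$ as well. Take $\xi,\xi',\zeta,\zeta'$ independent, where primes denote copies. Conditioning first on $\xi$ and then on $\zeta'$ gives
\[\E\,e^{-W(\xi,\xi')}\geq r(\kappa/\sqrt2)\,\E\,e^{-W(\xi,\zeta')}\geq r(\kappa/\sqrt2)^2\,\E\,e^{-W(\zeta,\zeta')}.\]
By (\ref{eqn:Rotation}), it follows that $r(\kappa)\geq r(\kappa/\sqrt2)$. By iteration, it remains to prove that $\liminf_{\kappa\to0}r(\kappa)\geq1$.

Let again $V\in\mathcal{V}(\kappa)$. Adding a constant does not change the ratio, so assume that $V(0)=0$. Then $V\geq0$ and $\nabla V(0)=0$. With $Q=\nabla^2V(0)\in\mathcal{C}$, Taylor's formula gives
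\[\left|e^{-V(x)}-e^{-x^\top Qx/2}\right|\leq\left|V(x)-x^\top Qx/2\right|\leq\kappa|x|^3/6.\]
Put $g=\E\,e^{-\zeta^\top Q\zeta/2}=\det(I+\Gamma_0Q)^{-1/2}$. We have $g\geq g_0$, where $g_0=\E\,e^{-M|\zeta|^2/2}>0$. By assumption, $\E\,e^{-\xi^\top Q\xi/2}=\det(I+\Gamma Q)^{-1/2}\geq g$. With $c=\max(\E|\xi|^3,\E|\zeta|^3)/6$, we obtain
\[\frac{\E\,e^{-V(\xi)}}{\E\,e^{-V(\zeta)}}\geq\frac{g-c\kappa}{g+c\kappa}\geq1-\frac{2c\kappa}{g_0}.\]
The last bound does not depend on $V$ and tends to $1$ as $\kappa\to0$. \qed

\subsection{Proof of Theorem \ref{theo:Principle}}\label{App:Principle}
For $N\geq1$, let $Z^{(1)},\cdots,Z^{(N)}$ be copies of $Z$, independent of each other and of $X$, and let $T$ be their sum. Define
\[\xi^{(a)}=Z^{(a)}-\frac{T}{N}+\frac{X}{\sqrt N},\qquad J_N=\E\exp\left\{-\sum_{a=1}^NV(\xi^{(a)})\right\}.\]
Then $J_1=\E\,e^{-V(X)}$. The vector $\xi=(\xi^{(1)},\cdots,\xi^{(N)})$ is centered Gaussian in $\R^{nN}$, and its covariance matrix $\Gamma$ has the blocks
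\begin{equation}
\Cov(\xi^{(a)},\xi^{(b)})=\delta_{ab}S+\frac{\Sigma-S}{N}.
\label{eqn:Blocks}
\end{equation}
Let $\zeta=(\zeta^{(1)},\cdots,\zeta^{(N)})$ consist of $N$ further independent copies of $Z$. Its covariance matrix is $\Gamma_0=\diag(S,\cdots,S)$.

\paragraph{Step 1: determinants.} Let $Q=\diag(Q_1,\cdots,Q_N)$ with $Q_1,\cdots,Q_N\in\mathcal{C}$. These matrices form a convex set $\mathcal{C}_N$. For positive definite $A$ and $B$, concavity gives $\log\det A-\log\det B\leq\tr\{B^{-1}(A-B)\}$. Take $A=I+Q^{1/2}\Gamma Q^{1/2}$ and $B=I+Q^{1/2}\Gamma_0Q^{1/2}$. The matrix $Q^{1/2}B^{-1}Q^{1/2}=(I+Q\Gamma_0)^{-1}Q$ is block diagonal, so only the diagonal blocks of $\Gamma-\Gamma_0$ contribute to the trace. By (\ref{eqn:Blocks}) and (\ref{eqn:Trace}),
\[\log\frac{\det(I+\Gamma Q)}{\det(I+\Gamma_0Q)}\leq\frac1N\sum_{a=1}^N\tr\left\{(I+Q_aS)^{-1}Q_a(\Sigma-S)\right\}\leq0.\]

\paragraph{Step 2: doubling.} For fixed $u^{(1)},\cdots,u^{(N)}$, the function $v\mapsto\sum_aW(u^{(a)},v^{(a)})$ is even on $\R^{nN}$. By (\ref{eqn:HessW}), its Hessian is bounded, Lipschitz and takes its values in $\mathcal{C}_N$. By Step 1, Lemma \ref{lem:Even} applies to it. Let $\xi'$ be an independent copy of $\xi$. Using (\ref{eqn:Rotation}) in $\R^{nN}$, and then the lemma conditionally on $\xi$, we get
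\[J_N^2=\E\exp\left\{-\sum_{a=1}^NW(\xi^{(a)},\xi'^{(a)})\right\}\geq\E\exp\left\{-\sum_{a=1}^NW(\xi^{(a)},\zeta^{(a)})\right\}.\]
The last sum adds the values of $V$ at the $2N$ vectors $\eta^{(a,\epsilon)}=(\xi^{(a)}+\epsilon\zeta^{(a)})/\sqrt2$, $\epsilon=\pm1$. These vectors are jointly Gaussian and centered, with
\[\Cov(\eta^{(a,\epsilon)},\eta^{(b,\epsilon')})=\delta_{ab}\frac{1+\epsilon\epsilon'}{2}S+\frac{\Sigma-S}{2N}.\]
This is (\ref{eqn:Blocks}) with $2N$ in place of $N$. Hence $J_N^2\geq J_{2N}$, and
\begin{equation}
\E\,e^{-V(X)}\geq J_N^{1/N}\quad\text{for }N=1,2,4,8,\cdots.
\label{eqn:Dyadic}
\end{equation}

\paragraph{Step 3: the limit.} The function $\Lambda(\theta)=\E\,e^{-V(Z)+\theta^\top Z}$ is finite and smooth because $V\geq0$. It tends to infinity as $|\theta|\to\infty$, because $e^{-V}$ and the density of $Z$ are positive and continuous. Let $\theta_*$ be a minimizer. Let $\E_*$ denote expectation when the law of each $Z^{(a)}$ is reweighted by $e^{-V(z)+\theta_*^\top z}/\Lambda(\theta_*)$, with the law of $X$ unchanged. The $Z^{(a)}$ remain independent with a finite second moment, and they have mean zero since $\nabla\Lambda(\theta_*)=0$. Thus $\E_*T=0$ and $\E_*|T|=O(\sqrt N)$.

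Let $\ell$ be a Lipschitz constant of $V$. Then $\sum_aV(\xi^{(a)})\leq\sum_aV(Z^{(a)})+\ell|T|+\ell\sqrt N|X|$. By Jensen's inequality,
\[J_N\geq\Lambda(\theta_*)^N\,\E_*\exp\left\{-\theta_*^\top T-\ell|T|-\ell\sqrt N|X|\right\}\geq\Lambda(\theta_*)^Ne^{-C\sqrt N},\]
where $C$ does not depend on $N$. Letting $N\to\infty$ in (\ref{eqn:Dyadic}) gives (\ref{eqn:Main}). \qed

\subsection{Proof of Lemma \ref{lem:Laplacian}}\label{App:Laplacian}
Let $Q$ be a Laplacian. The matrix $A=S^{-1}+Q$ is positive definite and has nonpositive off-diagonal entries. If $c$ exceeds its largest eigenvalue, then $I-A/c$ has nonnegative entries and norm less than one. Therefore $A^{-1}=c^{-1}\sum_{m\geq0}(I-A/c)^m$ has nonnegative entries. Since $I+QS=AS$, we have
\[(I+QS)^{-1}Q=S^{-1}A^{-1}(A-S^{-1})=S^{-1}-S^{-1}A^{-1}S^{-1}.\]
As $S$ is diagonal, the right-hand side is symmetric with nonpositive off-diagonal entries. The left-hand side maps $\one$ to zero. This matrix is thus a Laplacian, say with weights $w_{ij}\geq0$. The trace in (\ref{eqn:Trace}) equals
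\[\sum_{i<j}w_{ij}\left\{\Var(X_i-X_j)-\sigma_i^2-\sigma_j^2\right\},\]
which is nonpositive by (\ref{eqn:Dominated}). \qed

\subsection{Proof of Theorem \ref{theo:Main}}\label{App:Main}
Assume first that $V$ is finite and Lipschitz. Let $V_\varepsilon$ be its convolution with a smooth probability density supported in the ball of radius $\varepsilon$. Then $V_\varepsilon$ is nonnegative, smooth, submodular and translation invariant, and its derivatives of orders one to three are bounded. Submodularity gives $\partial_i\partial_jV_\varepsilon\leq0$ for $i\neq j$, and translation invariance gives $(\nabla^2V_\varepsilon)\one=0$. The Hessian is therefore a Laplacian at every point. By Theorem \ref{theo:Principle} and Lemma \ref{lem:Laplacian}, inequality (\ref{eqn:Main}) holds for $V_\varepsilon$. Since $V_\varepsilon\to V$ uniformly, it holds for $V$.

In the general case we may assume that $V$ is finite somewhere. For $\lambda>0$, put
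\[V^\lambda(x)=\inf_{z\in\R^n}\left\{V(z)+\lambda\sum_{i=1}^n|x_i-z_i|\right\}.\]
This function is nonnegative, finite, Lipschitz, convex and translation invariant. It is also submodular. Indeed, given candidates $z$ for $x$ and $z'$ for $x'$, use $z\vee z'$ for $x\vee x'$ and $z\wedge z'$ for $x\wedge x'$, together with the submodularity of $V$ and the inequality
\[|x_i\vee x_i'-z_i\vee z_i'|+|x_i\wedge x_i'-z_i\wedge z_i'|\leq|x_i-z_i|+|x_i'-z_i'|.\]
Since $V^\lambda\leq V$, the first case gives
\[\E\,e^{-V^\lambda(X)}\geq\inf_\theta\E\,e^{-V^\lambda(Z)+\theta^\top Z}\geq\inf_\theta\E\,e^{-V(Z)+\theta^\top Z}.\]
As $V$ is nonnegative and lower semicontinuous, $V^\lambda$ increases pointwise to $V$ when $\lambda\to\infty$. Dominated convergence proves (\ref{eqn:Main}). Finally, if $V$ is even, then $\E[Ze^{-V(Z)}]=0$, and the inequality $e^t\geq1+t$ shows that the infimum is attained at $\theta=0$. \qed

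\subsection{Proof of Corollary \ref{cor:Regions}}\label{App:Regions}
The set $K$ is closed, convex and invariant under adding multiples of $\one$. If $x,x'\in K$, then $x_i\leq x_j+b_{ij}$ and $x_i'\leq x_j'+b_{ij}$. Taking maxima and minima shows that $x\vee x'$ and $x\wedge x'$ belong to $K$. Theorem \ref{theo:Main} thus applies to the function equal to $0$ on $K$ and $\infty$ elsewhere, and gives $\P(X\in K)\geq\widetilde{P}(K)$. Part (i) follows from $e^t\geq1+t$.

For (ii), the value at $\theta=0$ is $p\geq\psi(p)$. If $\theta\neq0$, write $\theta^\top Z=tG$ with $t>0$ and $G$ standard normal, and let $z=\Phi^{-1}(p)$. We have
\[\left(\one_{\{Z\in K\}}-\one_{\{G\leq z\}}\right)\left(e^{tG}-e^{tz}\right)\geq0.\]
Both events have probability $p$. Taking expectations, we obtain
\[\E\left[e^{tG}\one_{\{Z\in K\}}\right]\geq\E\left[e^{tG}\one_{\{G\leq z\}}\right]=e^{t^2/2}\Phi(z-t)\geq\psi(p),\]
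as required. \qed

\subsection{Proof of Proposition \ref{prop:Converse}}\label{App:Converse}
The case $n=2$ is trivial, so let $n\geq3$. Put $D_{ij}=\Var(Y_i-Y_j)$. The matrix with entries $(D_{in}+D_{jn}-D_{ij})/2$, $i,j<n$, is positive definite, and stays so after a small change of $D$. We can therefore lower any single value $D_{ij}=D_{ji}$ slightly and obtain the increment variances of a Gaussian vector $X$ as in the statement.

Take two different unordered pairs $\{a,b\}$ and $\{c,d\}$, and let $K_\varepsilon=\{|x_a-x_b|\leq\varepsilon,\ |x_c-x_d|\leq\varepsilon\}$. As $\varepsilon\to0$,
\[\P(Y\in K_\varepsilon)\sim\frac{2\varepsilon^2}{\pi\sqrt{D_{ab}D_{cd}-\gamma^2}},\qquad\gamma=\Cov(Y_a-Y_b,Y_c-Y_d)=\frac{D_{ad}+D_{bc}-D_{ac}-D_{bd}}{2}.\]
The same formula holds for $X$. By assumption, it is thus impossible to reduce $|\gamma|$ by slightly lowering a value other than $D_{ab}$ and $D_{cd}$.

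Suppose that $a,b,c,d$ are distinct. If $\gamma>0$ we could lower $D_{ad}$, and if $\gamma<0$ we could lower $D_{ac}$. Hence
\begin{equation}
D_{ad}-D_{bd}=D_{ac}-D_{bc}.
\label{eqn:FourPoint}
\end{equation}
Suppose next that $c=a$, so that $\gamma=(D_{ab}+D_{ad}-D_{bd})/2$. If $\gamma<0$ we could lower $D_{bd}$. Hence this number is nonnegative. It is symmetric in $b$ and $d$, and by (\ref{eqn:FourPoint}) it does not change when one of them is replaced with a fourth index. It therefore depends only on $a$, and we call it $v_a$. Calculating $v_a$ and $v_b$ with the same third index gives $v_a+v_b=D_{ab}$. \qed

\subsection{Proofs of Propositions \ref{prop:Tukey} and \ref{prop:Kramer}}\label{App:Tukey}
By Corollary \ref{cor:Regions}, for every $c>0$,
\begin{equation}
\P(|X_i-X_j|\leq c\,s_{ij},\ \forall i<j)\geq\P(|Z_i-Z_j|\leq c\,s_{ij},\ \forall i<j).
\label{eqn:TwoSided}
\end{equation}
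For $c=q_{1-\alpha}$, the right-hand side is $1-\alpha$. On the event on the left, $\mu_i\leq\mu_j$ implies $y_i-y_j\leq X_i-X_j\leq q_{1-\alpha}s_{ij}$, so no true hypothesis is rejected. The joint coverage is thus at least $1-\alpha$. If all centers are equal, every set-rank is $[1,n]$, and the CIs cover if and only if nothing is rejected. For $X=Z$, this has probability exactly $1-\alpha$. This proves Proposition \ref{prop:Tukey}.

The theorem of \citet{Hayter84} states that, for every $c>0$ and all $\sigma_1,\cdots,\sigma_n>0$, the right-hand side of (\ref{eqn:TwoSided}) is at least the probability that the range of $n$ independent standard normal variables is at most $\sqrt2c$. Apply both inequalities conditionally on $\hat\tau$, with $c=q_{n,\nu}\hat\tau/(\sqrt2\tau)$, and take expectations. By the definition of $q_{n,\nu}$, the resulting lower bound is $1-\alpha$. This proves Proposition \ref{prop:Kramer}. \qed

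\subsection{Proof of Proposition \ref{prop:Seq}}\label{App:Seq}
We use the argument of the sequential rejection principle \citep{GoemanSolari}. The tilted probability is monotone with respect to inclusion, so $\mathcal{A}\subseteq\mathcal{A}'$ implies $\tilde q(\mathcal{A})\leq\tilde q(\mathcal{A}')$. The region $K_{\mathcal{H}}(q)$ is symmetric, so $\tilde q(\mathcal{H})=q_{1-\alpha}$ by Corollary \ref{cor:Regions}(i). All critical values are therefore finite, and the first iteration is Tukey's HSD. Later iterations only add rejections, which proves the inclusion of the CIs.

Let $\mathcal{T}$ be the set of true hypotheses, which is not empty. For $q>\tilde q(\mathcal{T})$, Corollary \ref{cor:Regions} and (\ref{eqn:CritVal}) give $\P(X\in K_{\mathcal{T}}(q))\geq1-\alpha$. Letting $q$ decrease, we see that the event $E=\{X\in K_{\mathcal{T}}(\tilde q(\mathcal{T}))\}$ has probability at least $1-\alpha$. Suppose that $E$ occurs and that $\mathcal{T}\subseteq\mathcal{A}$ at the start of an iteration. For $(i,j)\in\mathcal{T}$,
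\[y_i-y_j\leq X_i-X_j\leq\tilde q(\mathcal{T})\,s_{ij}\leq\tilde q(\mathcal{A})\,s_{ij}.\]
Thus $\mathcal{T}\subseteq\mathcal{A}$ at the end of the iteration as well. By induction, no true hypothesis is rejected on $E$. This proves (i).

The critical values $q(\mathcal{A})$ are monotone in the same way, so the same induction applies on the event $\{X\in K_{\mathcal{T}}(q(\mathcal{T}))\}$. Since $\P(Z\in K_{\mathcal{T}}(q(\mathcal{T})))=1-\alpha$, Corollary \ref{cor:Regions}(ii) shows that this event has probability at least $\psi(1-\alpha)$. This proves (ii). \qed

\end{document}
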